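# A limit theorem for the length of random braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(Z_k)$ be a random walk on the braid group $B_n$, $n\ge3$, whose steps take finitely many values and generate the group as a semigroup. Let $|Z_k|$ be its length in the Artin generators and $\lambda$ its drift. We prove that $(|Z_k|-k\lambda)/\sqrt k$ always converges in law, and that the limit is the maximum of two jointly Gaussian variables. For every $n$, some walks have a non-Gaussian limit. For symmetric walks, whether the limit is Gaussian depends only on $n$. It is Gaussian if $n\equiv0,1 \pmod 4$, and it is not if $n=3$. The limit theorem extends to symmetric walks, in any word metric, on central extensions of acylindrically hyperbolic groups by an undistorted copy of $\mathbb Z$.

## 1. Model

The braid group $B_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$, with relations $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ and $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\ge2$. The *Artin length* $|g|$ is the least number of letters $\sigma_i^{\pm1}$ needed to write $g$, that is, the least number of crossings in a diagram of $g$. For $n\geq3$, the centre of $B_n$ is generated by $\Delta^2$, where $\Delta$ is the half twist.

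A probability measure $\mu$ on a group is *admissible* if its support is finite and generates the group as a semigroup. It is *symmetric* if $\mu(g)=\mu(g^{-1})$ for all $g$. Given independent variables $\xi_1,\xi_2,\dots$ of law $\mu$, we set
$$Z_0=1,\qquad Z_k=\xi_1\cdots\xi_k .$$
By Kingman's theorem, $|Z_k|/k$ converges almost surely to a constant $\lambda$, the *drift*. We study the fluctuations of $|Z_k|$ around $k\lambda$. The smallest case shows that the centre matters.

**Example 1.1.** In $B_3$, call a word *alternating* if it is a word in $\{\sigma_1,\sigma_2^{-1}\}$ or a word in $\{\sigma_1^{-1},\sigma_2\}$. Every braid is uniquely of the form $w\Delta^p$ with $w$ alternating, and its length is at least $\operatorname{len}(w)+|p|$ (see Section 3.7). A factor $\Delta^{\pm1}$ can be absorbed by a letter of the opposite sign, at the price of one more letter. So equality holds when $w$ has at least $|p|$ letters of each sign. The length then involves the *absolute value* of a fluctuating quantity, and a Gaussian limit should not be taken for granted.

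The length of random braids was studied by Vershik, Nechaev and Bikbov [13]. On $B_3$, the drift of the simple random walk was computed by Voituriez [14]. Mairesse and Mathéus [7] computed the drift of nearest neighbour walks on $B_3$, and gave central limit theorems (CLTs) for the two parts of the Garside normal form. They point out that, with more strands, the passage to Artin generators is obstructed by the poor understanding of Artin geodesics. Indeed, recognizing these geodesics is co-NP-complete when $n$ is part of the input (Paterson and Razborov [12]).

The CLT for the word length is known on hyperbolic groups (see Benoist and Quint [1]), on acylindrically hyperbolic groups (Mathieu and Sisto [9]), and on groups with superlinear divergent geodesics (Chawla, Choi, He and Rafi [6]). None of these results applies to $B_n$, because its centre is infinite. To our knowledge, no limit law for $|Z_k|$ was known when $n\ge4$, even for the simple random walk.

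We obtain the limit law for all $n\ge3$ and all admissible $\mu$, without describing the geodesics. Section 2 introduces a family of tilted lengths and states the theorems. Section 3 contains the proofs. We first show that the tilted lengths lose memory along the walk, and deduce a functional CLT for them. We then recover $|Z_k|$ as their maximum, up to a negligible error.

## 2. Presentation

### 2.1. Tilted lengths

Let $G$ be a group with a finite symmetric generating set $S$ and word length $|\cdot|$. We make the following assumption.

**(H)** There is a central element $z\in G$ such that $\kappa=\lim_m|z^m|/m$ is positive and $Q=G/\langle z\rangle$ is acylindrically hyperbolic.

Thus $Q$ acts by isometries on a geodesic Gromov hyperbolic space $(X,d_X)$, with two independent loxodromic elements. Moreover, for each $r$ there are $R$ and $M$ such that, whenever $d_X(x,y)\ge R$, at most $M$ elements of $Q$ move both $x$ and $y$ by at most $r$.

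For $B_n$ we take $z=\Delta^2$. It is a positive braid with $n(n-1)$ letters, so $\kappa=n(n-1)$. For $n=3$, the group $Q=\mathrm{PSL}_2(\mathbb Z)$ is non-elementary hyperbolic. For $n\ge4$, $Q$ has finite index in the mapping class group of the sphere with $n+1$ punctures, and we may take for $X$ the curve graph [8, 3]. Hypothesis (H) also holds for all irreducible Artin groups of spherical type and rank at least two [4].

We write $\bar g$ for the image of $g$ in $Q$, $d$ for the word metric of $Q$ defined by the image of $S$, and $|\bar g|=d(1,\bar g)$.

**Definition 2.1.** For $\theta\in I=(-\kappa,\kappa)$, the *tilted length* of $g\in G$ is
$$L_\theta(g)=\min_{m\in\mathbb Z}\big(|gz^m|-\theta m\big).$$

Since $|z^m|\ge\kappa|m|$, we have $|gz^m|-\theta m\ge(\kappa-|\theta|)|m|-|g|$. Hence the minimum exists, $|L_\theta(g)|\le|g|$, and every minimizer satisfies $|m|\le2|g|/(\kappa-|\theta|)$. The definition gives $L_0(g)=|\bar g|$ and
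$$L_\theta(gh)\le L_\theta(g)+L_\theta(h),\qquad L_\theta(gz)=L_\theta(g)+\theta,\qquad L_\theta(g^{-1})=L_{-\theta}(g).\tag{1}$$
In particular, multiplying $g$ by $f$ on either side changes $L_\theta(g)$ by at most $|f|$. The function $\theta\mapsto L_\theta(g)$ is concave. By the bound on minimizers, for each compact interval $J\subset I$,
$$|L_\theta(g)-L_{\theta'}(g)|\le C_J\,|g|\,|\theta-\theta'|\qquad(\theta,\theta'\in J).\tag{2}$$

A word in $S$ with value $h$ is *$\theta$-optimal* if it has $L_\theta(h)$ letters. If $m$ is a minimizer for $L_\theta(g)$, every shortest word for $gz^m$ is $\theta$-optimal. A *$K$-path* is a finite sequence $(\gamma_i)$ in $Q$ such that $d(\gamma_i,\gamma_{i+1})\le1$ and $|i-j|\le K\,d(\gamma_i,\gamma_j)$ for all $i,j$.

**Lemma 2.2.** *Every subword of a $\theta$-optimal word is $\theta$-optimal. The path traced in $Q$ by such a word is a $K$-path, with $K=2\kappa/(\kappa-|\theta|)$.*

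*Proof.* A word with value $h$ has at least $L_\theta(h)$ letters, so the first claim follows from subadditivity. Consider an optimal word with $N$ letters and value $h$, and write $h=h_0z^m$ with $|h_0|=|\bar h|$. Then $\kappa|m|\le N+|\bar h|$, so
$$N=L_\theta(h_0)+\theta m\le|\bar h|+\frac{|\theta|}{\kappa}\big(N+|\bar h|\big).$$
This gives $N\le K|\bar h|$, which we apply to each subword. ∎

### 2.2. Law of large numbers

Let $\mu$ be admissible on $G$. By (1) and Kingman's theorem, the limit
$$\ell(\theta)=\lim_k\frac{L_\theta(Z_k)}k$$
exists almost surely and in $\mathbb L^1$. The function $\ell$ is concave on $I$, hence continuous. We denote by $\Theta$ the set of points of $I$ where $\ell$ attains its supremum. It is an interval, possibly empty. When it is not empty, we denote its endpoints by $\theta_-\le\theta_+$.

If $\mu$ is symmetric, $Z_k^{-1}$ has the law of $Z_k$. Then $\ell$ is even by (1), so $0\in\Theta$.

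### 2.3. Statements of the results

**Theorem 2.3.** *Let $n\ge3$ and let $\mu$ be admissible on $B_n$. There is a centred Gaussian vector $(\mathcal N_-,\mathcal N_+)$ such that the Artin length satisfies*
$$\frac{|Z_k|-k\lambda}{\sqrt k}\ \xrightarrow{\ \mathcal L\ }\ \max(\mathcal N_-,\mathcal N_+),\tag{3}$$
*and the limit is not constant. Moreover:*

1. *For every $n\ge3$, there is an admissible $\mu$ for which the limit is not Gaussian.*
2. *If $n\equiv0$ or $1\pmod 4$, the limit is a centred Gaussian for every symmetric admissible $\mu$.*
3. *If $n=3$, the limit is non-Gaussian for every symmetric admissible $\mu$.*

We deduce it from two general statements.

**Theorem 2.4.** *Assume (H). Let $\mu$ be admissible, with $\Theta\ne\emptyset$. Then $\lambda=\max\ell$ and (3) holds for a centred Gaussian vector $(\mathcal N_-,\mathcal N_+)$. If $\theta_-=\theta_+$, then $\mathcal N_-=\mathcal N_+$ and this variable has positive variance. If $\theta_-<\theta_+$, the limit is neither Gaussian nor constant.*

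For $0<\theta<\kappa$, set
$$\Gamma_\theta(g)=2L_0(g)-L_\theta(g)-L_{-\theta}(g).$$
This quantity is nonnegative by concavity, and depends only on $\bar g$ by (1).

**Theorem 2.5.** *Assume (H), and let $\mu$ be symmetric and admissible. Then the limit in (3) has the law of $\sigma\mathcal N+\tau|\mathcal N'|$, where $\mathcal N,\mathcal N'$ are independent standard Gaussian variables, $\sigma>0$ and $\tau\ge0$.*

*We have $\tau>0$ if and only if, for some $\theta\in(0,\kappa)$, $\Gamma_\theta(g)=o(|\bar g|)$ as $|\bar g|\to\infty$. In particular, whether $\tau$ vanishes does not depend on $\mu$.*

**Remark 2.6** (*Remaining values of $n$*). If $n\ge6$ and $n\equiv2,3\pmod4$, symmetric walks on $B_n$ have the limit law given by Theorem 2.5, but we do not decide whether $\tau=0$.

**Remark 2.7** (*Other generators*). Let $S$ consist of Garside's simple braids and their inverses. Then $|g|=\max(\sup g,-\inf g,\sup g-\inf g)$ (see [5]). So $|\sigma_1^{2N}z^m|\ge2N$, with equality for $m=0$ and $m=-N$, and $\Gamma_\theta(\sigma_1^{2N})\ge\theta N$. For this length, symmetric admissible walks satisfy the usual CLT for every $n\ge3$. On $B_3$, the validity of the CLT therefore depends on the generating set.

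## 3. Proofs

### 3.1. Results on hyperbolic spaces

Fix $o\in X$, and $b\ge1$ such that $d_X(po,qo)\le b\,d(p,q)$ for $p,q\in Q$. Let $D=\max\{|g|:\mu(g)>0\}$. The Gromov product is $(x|y)_u=\frac12\big(d_X(u,x)+d_X(u,y)-d_X(x,y)\big)$.

We use two results on random walks. In both, $(W_k)$ is a walk on $Q$ with an admissible step law.

**Theorem 3.1** (Boulanger, Mathieu, Sert and Sisto [2, Section 2], "walking away uniformly"). *There are $c_1,c_2>0$ such that, for all $x\in X$ and $k\ge0$,*
$$\mathbb P\big(d_X(W_ko,x)-d_X(o,x)\le c_1k\big)\le c_2e^{-c_1k}.$$

**Theorem 3.2** (Mathieu and Sisto [9, Theorem 1.1]). *The variables $(|W_k|-\mathbb E|W_k|)/\sqrt k$ converge in law to a Gaussian variable with positive variance.*

By the triangle inequality, $(o|x)_y\ge d_X(y,x)-d_X(o,x)$. So there are $c\in(0,1]$ and $C$ such that, for all $x$ and $k$,
$$\mathbb P\big((o|x)_{W_ko}<2ck\big)\le Ce^{-ck}.\tag{4}$$
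We choose them so that (4) holds for the walks with steps $\bar\xi_i$ and with steps $\bar\xi_i^{-1}$.

We also need a standard consequence of hyperbolicity. There is $r_0$, depending only on $X$, with the following property. Let $\beta$ be a unit speed geodesic from $u$ to $v$, and let $h$ be the $1$-Lipschitz function $(\,\cdot\,|v)_u$. Then
$$h(y)+r_0\le t\le h(y')-r_0\ \Longrightarrow\ \text{every geodesic }[y,y']\text{ passes within }r_0\text{ of }\beta(t).\tag{5}$$
Indeed, let $\delta$ be the constant in the four point inequality. For $r_0>\delta$, that inequality gives $(y'|\beta(t))_u\ge t-\delta$, $(y|\beta(t))_u\ge h(y)-\delta$ and $(y|y')_u\le h(y)+\delta$. Together they yield $(y|y')_{\beta(t)}\le3\delta$.

### 3.2. Memory loss

We show that an optimal word has to pass, in $Q$, close to any given intermediate position of the walk. Its cost after that position then hardly depends on what came before. For products of topical operators, a memory loss property likewise makes a subadditive process additive up to an integrable error, and this gives a CLT (Merlet [10]).

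Proposition 3.4 below is a variant of the deviation inequality of Mathieu and Sisto [9], and uses acylindricity in a similar way. We give a proof because we must allow a long deterministic element in the middle of the walk.

**Lemma 3.3.** *For each $\Lambda\ge1$ there is $C_0$ with the following property. Let $s\ge C_0$, and let $h=(\,\cdot\,|v)_u$ with $u,v\in X$. Let $(p_i)_{i\ge0}$ and $(q_j)_{j\ge0}$ be finite sequences in $Q$, each making at most $\Lambda s$ steps, of length at most $D$. Assume that $f\mapsto h(fo)$ is smaller than $s/2$ at their first points and at least $s$ at their last points. Then $d(p_i,q_j)\le C_0$ for some $i\ge1$ and some $j$.*

*Proof.* Let $r=2r_0+2$, let $R$ be the acylindricity constant for $2r$, and let $H=R+r+2r_0+bD$. Assume $s\ge2H$. Consider the levels $t_a=s/2+aH$ for $0\le a\le A=\lfloor s/(2H)\rfloor$. Note that $A\ge s/(4H)$.

For each of the two sequences, let $T_a$ be the first time at which $h\ge t_a$. Then $T_a\ge1$, and $h\le t_a+bD$ at time $T_a$. The sum of the $T_{a+1}-T_a$ over $a<A$ and over both sequences is at most $2\Lambda s$. So for some $a$, both differences are at most $8\Lambda H$. Let $p,p'$ and $q,q'$ be the points of the two sequences at their times $T_a$ and $T_{a+1}$.

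Let $\beta$ be a geodesic from $u$ to $v$. Put $x=\beta(t_a+bD+r_0)$ and $x'=\beta(t_{a+1}-r_0)$, so that $d_X(x,x')=R+r$. By (5), all geodesics $[po,p'o]$ and $[qo,q'o]$ pass within $r_0$ of $x$ and of $x'$.

For each $f\in Q$ with $|f|\le8\Lambda H$, fix a geodesic $[o,fo]$. Let $F$ be a finite set which is $1$-dense in the union of these geodesics. There are $y_1,y_1',y_2,y_2'\in F$ such that $py_1,qy_2$ are within $r_0+1$ of $x$, and $py_1',qy_2'$ are within $r_0+1$ of $x'$. Hence $f=q^{-1}p$ satisfies
$$d_X(fy_1,y_2)\le r,\qquad d_X(fy_1',y_2')\le r,\qquad\text{with }d_X(y_1,y_1')\ge R.$$
If $f$ and $f'$ both satisfy these conditions, $f^{-1}f'$ moves $y_1$ and $y_1'$ by at most $2r$. By acylindricity, each quadruple in $F^4$ allows only finitely many $f$. We take $C_0\ge2H$ larger than all their lengths. ∎

**Proposition 3.4.** *Let $K\ge1$ and $\eta>0$. There is $C$ such that the following holds for all $g\in Q$, all integers $k,k'\ge0$ and all $t\ge0$. Let $U,V$ be independent, with the laws of $\bar Z_k$ and $\bar Z_{k'}$. With probability at least $1-Ce^{-t/C}$, every $K$-path from $1$ to $UgV$ passes within $\eta|g|+t$ of $U$ and of $Ug$.*

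*Proof.* Translate by $U^{-1}$. The paths now go from $x_k$ to $y_{k'}$. Here $(x_i)$ is a walk from $x_0=1$ with inverted steps, and $(y_j)$ is an independent walk from $y_0=g$.

Let $\Lambda=K(4D+2D/\eta)/c$, let $C_0$ be given by Lemma 3.3, and put
$$m_0=(\eta|g|+t-C_0)/D.$$
By increasing $C$, we may assume $t$ so large that $cm_0>2bC_0$. Let $E$ be the event that
$$(o|y_jo)_{x_mo}\ge2cm\qquad\text{and}\qquad(go|x_jo)_{y_mo}\ge2cm$$
for all $m\ge m_0$ and $j\le m$ for which these points are defined. By independence and (4),
$$\mathbb P(E^c)\le\sum_{m\ge m_0}2(m+1)Ce^{-cm}\le C'e^{-t/C'}.$$

Assume $E$, and let $\gamma$ be a $K$-path from $x_k$ to $y_{k'}$. Let $i$ be the least index such that $\gamma$ passes within $C_0$ of $x_i$. Define $j$ in the same way for $(y_j)$, and put $m=\max(i,j)$. It suffices to show that $m<m_0$, because $\gamma$ then passes within $C_0+Dm_0=\eta|g|+t$ of $x_0$ and of $y_0$.

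Suppose that $m\ge m_0$. We treat the case $m=i$, the other being symmetric. Let $\gamma'$ be a part of $\gamma$, reversed if necessary, going from a point within $C_0$ of $x_m$ to a point within $C_0$ of $y_j$. We have $C_0\le m$ and $|g|\le2Dm/\eta$. So the number of steps of $\gamma'$ is at most
$$K(2C_0+2Dm+|g|)\le\Lambda cm.$$

Let $h=(\,\cdot\,|y_jo)_{x_mo}$. Along $x_m,x_{m-1},\dots,x_0$, it goes from $0$ to at least $2cm$. Since $h(y_jo)\ge h(o)$, along $\gamma'$ it goes from at most $bC_0<cm/2$ to at least $2cm-bC_0\ge cm$. Lemma 3.3 with $s=cm$ shows that $\gamma$ passes within $C_0$ of some $x_{i'}$ with $i'<m$. This contradicts the choice of $i$. ∎

Fix a compact interval $J\subset I$, and let $K$ be valid in Lemma 2.2 for all $\theta\in J$. From now on, constants may depend on $J$. For $g,h\in G$, define
$$\Psi(g,h)=\max_{\theta\in J}\big(L_\theta(g)+L_\theta(h)-L_\theta(gh)\big)\ge0 .$$
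We claim that
$$\Psi(g,h)\le2r\quad\text{if every }K\text{-path from }1\text{ to }\bar g\bar h\text{ passes within }r\text{ of }\bar g.\tag{6}$$
Indeed, take a $\theta$-optimal word with value $ghz^m$. It has $L_\theta(gh)+\theta m$ letters. It splits into two words with values $gfz^a$ and $f^{-1}hz^{m-a}$, where $|f|\le r$. By (1), it has at least $L_\theta(g)+L_\theta(h)+\theta m-2r$ letters.

By (6) and Proposition 3.4 with $g=1$, if $U,V$ are independent with the laws of $Z_k$ and $Z_{k'}$, then
$$\|\Psi(U,V)\|_4\le C\qquad\text{uniformly in }k,k'.\tag{7}$$
Thus the sequence $\mathbb EL_\theta(Z_k)$ is subadditive, and $\mathbb EL_\theta(Z_k)-C$ is superadditive. Therefore
$$0\le\mathbb EL_\theta(Z_k)-k\ell(\theta)\le C\qquad(\theta\in J,\ k\ge1).\tag{8}$$

### 3.3. Fluctuations of the tilted lengths

Set $Y_k(\theta)=(L_\theta(Z_k)-k\ell(\theta))/\sqrt k$.

**Proposition 3.5.** *There is a continuous centred Gaussian process $Y$ on $I$ such that $Y_k\to Y$ in law in $C(J)$, for each compact interval $J\subset I$. The variables $Y(\theta)$, and $Y(\theta)-Y(\theta')$ for $\theta\ne\theta'$, have positive variance.*

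*Proof.* We use a dyadic decomposition, as in [9, Section 4]. Let $\varphi$ be a finite linear combination of the $L_\theta$, $\theta\in J$. Split the $k$ steps into $q$ consecutive blocks, with products $V_1,\dots,V_q$. Merge neighbouring blocks in pairs, and repeat until one block is left. Each merger of products $U$ and $V$ has a *defect* $\varphi(U)+\varphi(V)-\varphi(UV)$, and
$$\varphi(Z_k)=\sum_{i=1}^q\varphi(V_i)-\sum_{j\ge1}(\text{sum of the defects of round }j).\tag{9}$$
Round $j$ has at most $q2^{1-j}$ defects, and they are independent. Recall that $\|\sum_{i\le N}\zeta_i\|_4\le2\sqrt N\max_i\|\zeta_i\|_4$ for independent centred variables $\zeta_i$.

*Finite dimensional laws.* Take blocks of length $a$, except for a shorter last one. By (7), the centred sum of all defects has $\mathbb L^4$ norm at most $C\sqrt q$. Hence, as $k\to\infty$, the variable $(\varphi(Z_k)-\mathbb E\varphi(Z_k))/\sqrt k$ is within $C/\sqrt a+o(1)$, in $\mathbb L^2$, of a normalized sum of bounded i.i.d. centred variables. That sum converges in law to a Gaussian of variance $\operatorname{Var}\varphi(Z_a)/a$.

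Since $a$ is arbitrary, $\operatorname{Var}\varphi(Z_k)/k$ converges, and $\varphi(Z_k)$ satisfies the CLT with this limiting variance. By (8) and the Cramér–Wold device, the finite dimensional laws of $Y_k$ have centred Gaussian limits.

*Tightness.* Take blocks of length one, $\varphi=L_\theta-L_{\theta'}$ and $\varepsilon=|\theta-\theta'|$. By (2) and (7), a defect of round $j$ has $\mathbb L^4$ norm at most $C\min(1,2^j\varepsilon)$. So (9) gives
$$\frac{\|\varphi(Z_k)-\mathbb E\varphi(Z_k)\|_4}{\sqrt k}\le C\Big(\varepsilon+\sum_{j\ge1}2^{-j/2}\min(1,2^j\varepsilon)\Big)\le C'\sqrt\varepsilon .$$
By Kolmogorov's criterion, the processes $Y_k-\mathbb EY_k$ are tight in $C(J)$. By (8), $\mathbb EY_k\to0$ uniformly on $J$.

*Variances.* The case of $Y(0)$ is Theorem 3.2. In the other cases, $\varphi=L_\theta$ or $\varphi=L_\theta-L_{\theta'}$ satisfies $\varphi(gz)=\varphi(g)+u$ with $u\ne0$.

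Both $1$ and $z$ are products of elements of the support of $\mu$. So there are $p,a\ge1$ such that $\mu^{*p}$ charges both $1$ and $z^a$. Write $\mu^{*p}=\frac\alpha2(\delta_1+\delta_{z^a})+(1-\alpha)\nu$ with $0<\alpha<1$. Condition on the positions and values of the $\nu$-factors of $Z_{pk}$. Since $z$ is central, each other factor adds $0$ or $ua$ to $\varphi(Z_{pk})$, independently and with equal probabilities. Hence $\operatorname{Var}\varphi(Z_{pk})\ge\alpha ku^2a^2/4$. ∎

### 3.4. Bound on $|Z_k|-\max_\theta L_\theta(Z_k)$

We always have $|g|\ge L_\theta(g)$. A reverse inequality needs an argument, since we have no convexity property of $m\mapsto|gz^m|$. We obtain one along the walk by splicing two optimal words.

**Proposition 3.6.** *Let $\theta_0\in I$, $\rho=(\kappa-|\theta_0|)/2$ and $0<\varepsilon\le\rho$. Set $J=[-\kappa+\varepsilon,\kappa-\varepsilon]$ and $M_k=\max_{\theta\in J}L_\theta(Z_k)$. There is $C_\varepsilon$ such that, with probability tending to one,*
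$$0\le|Z_k|-M_k\le C_\varepsilon\log k+\frac{2\varepsilon}\rho\big(M_k-L_{\theta_0}(Z_k)\big).$$

*Proof.* Apply Proposition 3.4 with $g=1$, and take a union bound. With probability tending to one, every $K$-path from $1$ to $\bar Z_k$ passes within $r=C\log k$ of each $\bar Z_j$, $0\le j\le k$. We assume this.

Let $\theta\in J$ realize $M_k$. Let $m_-$ and $m_+$ be the smallest and largest minimizers for $L_\theta(Z_k)$. The left and right derivatives of the tilted length at $\theta$ are $-m_-$ and $-m_+$.

*First case: $m_+<0$ or $m_->0$.* The two situations are symmetric, so let $m=m_+<0$. The right derivative is positive, which forces $\theta=\kappa-\varepsilon$. Thus
$$L_{\theta_0}(Z_k)\le|Z_kz^m|-\theta_0m=M_k+(\theta-\theta_0)m\le M_k-\rho|m|.$$
Since $|z^m|\le(\kappa+\varepsilon)|m|+C_\varepsilon$, we also have
$$|Z_k|\le|Z_kz^m|+|z^m|\le M_k+2\varepsilon|m|+C_\varepsilon .$$
These two inequalities give the result.

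*Second case: $m_-\le0\le m_+$.* Let $w^\pm$ be shortest words for $Z_kz^{m_\pm}$. They are $\theta$-optimal. For each $j$, choose a prefix of $w^\pm$ with value
$$Z_jf_j^\pm z^{a_j^\pm},\qquad|f_j^\pm|\le r.$$
We take the empty prefix for $j=0$ and the whole word for $j=k$, with $f_j^\pm=1$ in both cases.

The prefixes of indices $j$ and $j+1$ differ by a subword whose image in $Q$ has length at most $2r+D$. By Lemma 2.2, this subword has at most $K(2r+D)$ letters. Hence
$$\kappa|a^\pm_{j+1}-a^\pm_j|\le(K+1)(2r+D).$$
The integers $m(j)=m_++a_j^--a_j^+$ therefore go from $m_+\ge0$ to $m_-\le0$ by steps of size $O(r)$. Choose $j$ with $m(j)=O(r)$.

Concatenate the chosen prefix of $w^-$, a shortest word for $(f_j^-)^{-1}f_j^+$, and the part of $w^+$ after its chosen prefix. The result has value $Z_kz^{m(j)}$. The two prefixes are optimal, so their lengths are within $r$ of $L_\theta(Z_j)+\theta a_j^\pm$. The word $w^+$ has $M_k+\theta m_+$ letters. Hence
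$$|Z_kz^{m(j)}|\le M_k+\theta m(j)+4r,$$
and $|Z_k|\le M_k+O(r)$. ∎

### 3.5. Conclusion of the proof of Theorem 2.4

Fix $\theta_0\in\Theta$ and put $\ell^*=\ell(\theta_0)$. We first show that $Y$ is affine on $\Theta$. Let $\theta_1,\theta_2\in\Theta$ and $\theta=\alpha\theta_1+(1-\alpha)\theta_2$ with $0\le\alpha\le1$. The variable
$$Y_k(\theta)-\alpha Y_k(\theta_1)-(1-\alpha)Y_k(\theta_2)$$
is nonnegative, by concavity and because $\ell$ is constant on $\Theta$. Its mean is $O(k^{-1/2})$ by (8), so it tends to $0$ in probability. Thus
$$Y(\theta)=Y(\theta_0)+(\theta-\theta_0)W\qquad(\theta\in\Theta),$$
where $(Y(\theta_0),W)$ is a centred Gaussian vector. We take $W=0$ if $\Theta$ is a point. Set $\mathcal N_\pm=Y(\theta_0)+(\theta_\pm-\theta_0)W$.

With the notation of Proposition 3.6,
$$\frac{M_k-k\ell^*}{\sqrt k}=\max_{\theta\in J}\Big(Y_k(\theta)-\sqrt k\big(\ell^*-\ell(\theta)\big)\Big).$$
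The function $\ell^*-\ell$ is continuous, nonnegative, and vanishes exactly on $\Theta$. By Proposition 3.5 and Skorokhod's representation, this maximum converges in law to $A_\varepsilon=\max_{\Theta\cap J}Y$, jointly with $Y_k(\theta_0)\to Y(\theta_0)$.

By Proposition 3.6, with probability tending to one, $(|Z_k|-k\ell^*)/\sqrt k$ lies between two variables which converge in law to
$$A_\varepsilon\qquad\text{and}\qquad A_\varepsilon+\frac{2\varepsilon}\rho\big(A_\varepsilon-Y(\theta_0)\big).$$
As $\varepsilon\to0$, both tend almost surely to $\max(\mathcal N_-,\mathcal N_+)$. This proves that $\lambda=\ell^*$ and that (3) holds.

If $\theta_-=\theta_+$, the limit is $Y(\theta_0)$, which has positive variance. If $\theta_-<\theta_+$, then $W$ has positive variance by Proposition 3.5. We can write
$$\max(\mathcal N_-,\mathcal N_+)=\mathcal N''+uW+v|W|,\qquad v=\tfrac12(\theta_+-\theta_-)>0,$$
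where $u\in\mathbb R$, and $\mathcal N''$ is Gaussian (possibly zero) and independent of $W$. The variable $uW+v|W|$ is not constant. It is nonnegative if $|u|\le v$, and its density jumps at $0$ if $|u|>v$. So it is not Gaussian, and by Cramér's decomposition theorem neither is the limit. ∎

### 3.6. Symmetric walks

We prove Theorem 2.5. Take $\theta_0=0$, and note that $\theta_-=-\theta_+$. By (1), the processes $Y(\theta)$ and $Y(-\theta)$ have the same law. Hence $Y(0)$ and $W$ are uncorrelated, and so independent. The limit is $Y(0)+\theta_+|W|$, which has the stated form.

Moreover, $\tau>0$ if and only if $\ell(\theta)=\ell(0)$ for some $\theta\in(0,\kappa)$. Fix such a value of $\theta$ in $(0,\kappa)$, without assuming this equality, and write $\Gamma=\Gamma_\theta$. It remains to show that
$$\ell(\theta)=\ell(0)\iff\Gamma(g)=o(|\bar g|).$$
Since $\mathbb E\Gamma(Z_k)/k\to2(\ell(0)-\ell(\theta))$, the right side implies the left.

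Conversely, assume $\ell(\theta)=\ell(0)$. By (8), $\sup_k\mathbb E\Gamma(Z_k)<\infty$. Suppose that, for some $\alpha>0$, there are elements $g$ with $\Gamma(g)\ge\alpha|\bar g|$ and $|\bar g|$ arbitrarily large.

Take $J=[-\theta,\theta]$. By (1), $\Gamma(hh')\ge\Gamma(h)+\Gamma(h')-2\Psi(h,h')$ for all $h,h'\in G$. As $\Gamma\ge0$, this gives
$$\Gamma(UgV)\ge\Gamma(g)-2\Psi(U,gV)-2\Psi(g,V).$$
Let $U,V$ be independent, with the laws of $Z_k$ and $Z_{k'}$. We bound the two terms $\Psi$ by (6) and Proposition 3.4 with $\eta=\alpha/16$, using the case $k=0$ for the second. We find $t$, independent of $g$, $k$ and $k'$, such that
$$\mathbb P\big(\Gamma(UgV)\ge\alpha|\bar g|/2-8t\big)\ge1/2.\tag{10}$$

Write $g=g_1\cdots g_a$ with each $g_i$ in the support of $\mu$. Split the first $aq$ steps of the walk into $q$ blocks of length $a$. Let $N$ count the blocks equal to $(g_1,\dots,g_a)$, and let $E$ be the event $\Gamma(Z_{aq})\ge\alpha|\bar g|/2-8t$.

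Conditioning on each block in turn, (10) gives $\mathbb E(N\mathbf 1_E)\ge\mathbb EN/2$. The variable $N$ is binomial, so $\mathbb EN^2\le2(\mathbb EN)^2$ for large $q$. By the Cauchy–Schwarz inequality, $\mathbb P(E)\ge1/8$. Therefore
$$\sup_k\mathbb E\Gamma(Z_k)\ge\alpha|\bar g|/16-t.$$
Letting $|\bar g|\to\infty$ gives a contradiction. ∎

### 3.7. Braid groups

We prove Theorem 2.3. Let $e:B_n\to\mathbb Z$ be the homomorphism with $e(\sigma_i)=1$, so that $e(z)=\kappa$.

**Existence of the limit.** Each $\sigma_i^{-1}z$ is a positive braid. So we may define $\iota(g)$ as the largest integer $i$ such that $gz^{-i}$ is positive.

A word for $gz^m$ with $N$ negative letters has length $e(g)+\kappa m+2N$. It also shows that $gz^{m+N}$ is positive, so $m+N\ge-\iota(g)$. Take a shortest such word. For $\kappa-2\le\theta<\kappa$, we get
$$|gz^m|-\theta m\ge e(g)+(\kappa-\theta)(m+N)\ge e(g)-(\kappa-\theta)\iota(g).$$
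Equality holds for $m=-\iota(g)$. Hence
$$L_\theta(g)=e(g)-(\kappa-\theta)\,\iota(g)\qquad(\kappa-2\le\theta<\kappa).\tag{11}$$
On this interval $\ell$ is affine, and its slope $\ell'$ is the almost sure limit of $\iota(Z_k)/k$.

If $\Theta\ne\emptyset$, Theorem 2.4 applies. Otherwise the concave function $\ell$ is strictly monotone. The automorphism $\sigma_i\mapsto\sigma_i^{-1}$ preserves lengths and inverts $z$, so we may assume that $\ell$ increases. Then $\ell'>0$. Almost surely, for large $k$, the braid $Z_k$ is positive and
$$|Z_k|=e(\xi_1)+\dots+e(\xi_k).$$
As $\mu$ is admissible, $e(\xi_1)$ takes both signs. The classical CLT gives (3), with $\mathcal N_-=\mathcal N_+$ of positive variance.

**Assertion 1.** Start from any admissible measure, with slope $\ell'$. Multiply each step by an independent copy of $z^T$, where $T$ is an integer variable of mean $-\ell'$ whose support is finite and contains $0$. The new measure is admissible. Since $\iota(gz^m)=\iota(g)+m$, its slope is zero. By concavity, $\Theta\supset[\kappa-2,\kappa)$, and the limit is not Gaussian by Theorem 2.4.

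**Assertion 2.** For $2\le i\le n$, let $t_i=\sigma_{i-1}\cdots\sigma_1\sigma_1\cdots\sigma_{i-1}$. These pure braids commute, and their product is $z$. In $t_i$, strand $i$ has linking number $1$ with each of the strands $1,\dots,i-1$, and all other linking numbers vanish.

If $n\equiv0,1\pmod4$, then $\kappa/4$ is an integer. Every integer between $0$ and $\kappa/2$ is the sum of a subset of $\{1,\dots,n-1\}$. So there is $A\subset\{2,\dots,n\}$ with $\sum_{i\in A}(i-1)=\kappa/4$. Set
$$u=\prod_{i\in A}t_i,\qquad v=\prod_{i\notin A}t_i .$$
Then $uv=z$ and $|u|=|v|=\kappa/2$.

The length of a pure braid is at least twice the sum of the absolute values of its linking numbers. Thus, for $N\ge1$,
$$|u^Nz^m|\ge\frac\kappa2\big(|N+m|+|m|\big)\ge\frac{\kappa N}2,$$
and $L_0(u^N)=|\bar u^N|=\kappa N/2$. Taking $m=0$, and then $m=-N$, for which $u^Nz^m=v^{-N}$, we get
$$L_\theta(u^N)\le\frac{\kappa N}2,\qquad L_{-\theta}(u^N)\le\frac{\kappa N}2-\theta N.$$
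Hence $\Gamma_\theta(u^N)\ge\theta N$ for every $\theta\in(0,\kappa)$, and $\tau=0$ by Theorem 2.5.

**Assertion 3.** We first establish the normal form of Example 1.1, which is a variant of Murasugi's [11]. Conjugation by $\Delta=\sigma_1\sigma_2\sigma_1$ exchanges $\sigma_1$ and $\sigma_2$. For $\{i,j\}=\{1,2\}$, we have
$$\sigma_i\sigma_j=\sigma_j^{-1}\Delta,\qquad\sigma_i^{-1}\sigma_j^{-1}=\sigma_j\Delta^{-1}.$$
Multiply $w\Delta^p$ on the right by a letter, and move this letter to the left of $\Delta^p$. It either extends the alternating word $w$, or cancels its last letter, or replaces that letter while changing $p$ by $\pm1$. By induction, every $g$ equals $w\Delta^p$ with $w$ alternating and $\operatorname{len}(w)+|p|\le|g|$.

For uniqueness, use the representation
$$\sigma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\sigma_2^{-1}\mapsto\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\Delta\mapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
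The first two matrices generate a free monoid, and their inverses generate its conjugate by $\operatorname{diag}(1,-1)$. So distinct alternating words have distinct matrices. These have a positive diagonal, and their off-diagonal entries never have opposite signs. Multiplying one of them on the right by an odd power of $\Delta$ gives off-diagonal entries of opposite signs. Therefore $w\Delta^p=w'\Delta^{p'}$ forces $p-p'$ to be even, then $w=w'$, and then $p=p'$.

It follows that $|w\Delta^p|\ge\operatorname{len}(w)+|p|$ for all alternating $w$ and all $p$. For $|\theta|\le2$, we deduce
$$L_\theta(w\Delta^p)\ge\operatorname{len}(w)+\min_m\big(|p+2m|-\theta m\big)\ge\operatorname{len}(w)+\frac{\theta p}2 .$$
Choosing $m$ with $p+2m\in\{0,1\}$ gives $L_0(w\Delta^p)\le\operatorname{len}(w)+3$. Hence $\Gamma_2\le6$ on $B_3$, and $\tau>0$ by Theorem 2.5. ∎
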